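\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Lemma}[Proposition]{Lemma}
\newtheorem{Remark}{Remark}[section]
\newtheorem*{TheoremA}{Theorem A}
\newtheorem*{TheoremB}{Theorem B}
\newtheorem*{Question}{Question}
\newtheorem*{Comments}{Comments}
\newtheorem*{AssumptionH}{Assumption H}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\cC}{\mathcal C}
\newcommand{\htop}{h_{\rm top}}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\intr}{int}

\begin{document}

\title{Polynomial Mixing for Unique Hyperbolic Measures of Maximal Entropy of Smooth Diffeomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that every closed manifold of dimension at least four carries a $C^\infty$ diffeomorphism whose measure of maximal entropy is unique, hyperbolic and Bernoulli, and yet mixes only at a polynomial rate, even for smooth observables. The decay can be made no faster than $n^{-2-\delta}$, for any $\delta>0$. Thus the exponential mixing theorem of Buzzi, Crovisier and Sarig for surfaces does not extend to higher dimensions, even if zero Lyapunov exponents and multiple maximal measures are excluded. In particular, these hypotheses do not imply strong positive recurrence. In the same examples all continuous observables satisfy exponential large deviation bounds, while the unstable Jacobian may violate the central limit theorem.
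\end{abstract}

\section{Introduction}

In this paper we ask how slowly the measure of maximal entropy (MME) of a $C^\infty$ diffeomorphism can mix, when this measure is unique and has no zero Lyapunov exponent. We show that from dimension four on the rate can be polynomial. To bound correlations from below we induce on a set where the dynamics regenerates, and we compare them with the tail of the first return time.

Let us recall what is known. A $C^\infty$ diffeomorphism of a closed manifold always has an MME \cite{Ne}. Buzzi, Crovisier and Sarig proved that for a topologically mixing $C^\infty$ surface diffeomorphism with positive entropy the MME is unique \cite{BCS1} and exponentially mixing \cite{BCS3}. Exponential mixing comes from a property called \emph{strong positive recurrence} (SPR), which makes sense in any dimension and which, on surfaces, follows from a continuity property of Lyapunov exponents \cite{BCS2}. The MME therefore behaves better than the area, for which a neutral fixed point can produce polynomial rates \cite{LM,PSS}.

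It is a current problem to find out how much of this survives in higher dimensions, see \cite{BCS3,Bu2}. The positive results need an additional hypothesis, such as partial hyperbolicity (e.g.\ \cite{YY}) or large entropy \cite{BLT,DL}. The negative results known to us rely either on finite smoothness \cite{Mi,Bu1} or on a zero exponent, as for the product of an Anosov map with a rotation or the examples of \cite{LT}. On a surface with positive entropy, Ruelle's inequality excludes zero exponents for the MME. This leaves the following question, which to our knowledge has remained open.

\begin{Question}
Suppose that a $C^\infty$ diffeomorphism has a unique MME, and that this measure is hyperbolic and mixing. Must it be exponentially mixing? Must the diffeomorphism be SPR?
\end{Question}

Theorem A gives a negative answer to both parts. On the set that carries the entropy, our map is a skew product over a horseshoe with two-dimensional fibres.

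The \emph{first ingredient} is a renewal process made of nested excursions, driven by the symbols of the horseshoe (Section~\ref{Sren}). Each level of nesting costs a fixed factor in probability and multiplies the duration by a fixed factor. The return time therefore has a polynomial tail, for the same reason as in random difference equations \cite{Ke} and critical intermittency \cite{AGH}.

The \emph{second ingredient} is a set of three planar maps that realize this process (Section~\ref{Sfib}). We regard the two coordinates as stacks of digits, as in \cite{Mo}. An excursion exchanges the expanding and the contracting direction, which is the classical way of making exponents discontinuous \cite{Ki}. The maps contract area, so that the times between successive unprovoked exchanges grow geometrically, much as near an attracting heteroclinic cycle \cite{Ta}. This leaves no entropy in the fibres.

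The \emph{third ingredient} is an extension of the skew product to a diffeomorphism which has no other source of entropy (Section~\ref{Sdiff}).

Two difficulties separate this problem from the usual models of intermittency. First, slow mixing is normally caused by long visits to the neighborhood of an invariant set. For an MME such a set would need full entropy, and by upper semicontinuity \cite{Ne} it would carry a second MME. Our long excursions must therefore have the same statistics as typical orbits. In particular they must contain excursions themselves, and this is why we nest them. Second, the lower bounds of renewal theory \cite{Sa,Go} concern observables supported in the inducing set, which here lies in a submanifold of codimension two. We reach smooth observables by exhibiting a smooth function that is the coboundary of the nesting depth.

\section{Setting and main results}

Let $f$ be a diffeomorphism of a closed Riemannian manifold $M$ and let $\mu$ be an ergodic invariant probability measure. We call $\mu$ \emph{hyperbolic} if none of its Lyapunov exponents vanishes. We then denote by $E^u$ its unstable Oseledets bundle and by $\Lambda^+$ the sum of its positive exponents. We write $\|\cdot\|_\alpha$ for the $\alpha$-H\"older norm and
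$$
\Cov(\varphi,\psi\circ f^n)=\int\varphi\cdot\psi\circ f^n\,d\mu-\int\varphi\,d\mu\int\psi\,d\mu .
$$

\begin{TheoremA}
Let $M$ be a closed manifold of dimension $d\ge4$ and let $1<a<b$. There is a $C^\infty$ diffeomorphism $f$ of $M$ with the following properties.
\begin{enumerate}
\item[{\rm (a)}] {\rm (Uniqueness and hyperbolicity)} $\htop(f)>0$ and $f$ has exactly one MME $\mu$. It is Bernoulli, and it has $2$ positive and $d-2$ negative Lyapunov exponents.

\item[{\rm (b)}] {\rm (Upper bound)} For every $\alpha\in(0,1]$ there is $C>0$ such that for all $\alpha$-H\"older functions $\varphi,\psi$ and all $n\ge1$,
$$
|\Cov(\varphi,\psi\circ f^n)|\le C\|\varphi\|_\alpha\|\psi\|_\alpha\,n^{1-a}.
$$

\item[{\rm (c)}] {\rm (Lower bound)} There are $\varphi_*,\psi_*\in C^\infty(M)$ and $c>0$ such that for all $n\ge1$,
$$
|\Cov(\varphi_*,\psi_*\circ f^n)|\le n^{-a}
\qquad\text{and}\qquad
\sum_{k=n}^\infty\Cov(\varphi_*,\psi_*\circ f^k)\ge c\,n^{-b}.
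$$
In particular, $\limsup_{n\to\infty}n^{b+1}\Cov(\varphi_*,\psi_*\circ f^n)>0$.
\end{enumerate}
\end{TheoremA}

\begin{Comments}\hfill
\begin{enumerate}
\item By \cite{BCS3}, a mixing MME of a smooth SPR diffeomorphism with positive entropy has exponential decay of correlations for H\"older observables. Hence $f$ is not SPR.

\item Since entropy is upper semicontinuous, every sequence of ergodic measures whose entropies tend to $\htop(f)$ converges to the hyperbolic measure $\mu$. The criterion for SPR in \cite[Section 3.2]{BCS3} asks for this hyperbolicity of the limits, and for the convergence of the sum of the positive exponents. The second condition is thus not a consequence of the first for $C^\infty$ maps, as it is on surfaces.
\end{enumerate}
\end{Comments}

The next result shows that the slow mixing is not accompanied by slow large deviations, and that the derivative fluctuates anomalously.

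\begin{TheoremB}
The diffeomorphism constructed for Theorem A also has the following properties.
\begin{enumerate}
\item[{\rm (a)}] {\rm (Large deviations)} For every continuous $\varphi$ and every $\delta>0$,
$$
\limsup_{n\to\infty}\frac1n\log\mu\Bigl(\Bigl|\frac1n\sum_{k=0}^{n-1}\varphi\circ f^k-\int\varphi\,d\mu\Bigr|\ge\delta\Bigr)<0 .
$$

\item[{\rm (b)}] {\rm (Unstable Jacobian)} If $b<2$, the laws under $\mu$ of
$$
n^{-1/2}\bigl(\log|\det Df^n|_{E^u}|-n\Lambda^+\bigr),\qquad n\ge1,
$$
do not form a tight family. In particular the central limit theorem fails for the unstable Jacobian.
\end{enumerate}
\end{TheoremB}

For SPR diffeomorphisms this central limit theorem holds, see \cite{BCS3}.

\begin{Remark}
We do not determine the exact exponent of decay. The map $f$ is the identity outside a ball, so it is topologically mixing on $\supp\mu$ but not on $M$. Our results say nothing about dimension three or about generic diffeomorphisms.
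\end{Remark}

From now on $a$ and $b$ are fixed. We choose integers $m\ge2$ and $Q$ such that
\begin{equation}\label{fparam}
4(m+3)^a\le Q\le m^b,
\end{equation}
which is possible for large $m$, and we put $q=1/Q$.

\section{Nested excursions and the return time}\label{Sren}

Let $\sigma$ be the shift on $\{0,1\}^\Z$, and let $\PP$ be the product measure with $\PP(\omega_0=1)=q$. A \emph{list} is a finite, possibly empty, sequence $(c_1,\dots,c_k)$ of positive integers. Step $t$ leads from time $t$ to time $t+1$, and in it the symbol $\omega_t$ acts on the list as follows.
\begin{itemize}
\item The symbol $1$ appends a new last entry, equal to $1$.
\item The symbol $0$ leaves the empty list unchanged. On a nonempty list it subtracts $1$ from $c_k$, adds $m$ to $c_{k-1}$ if $k\ge2$, and deletes $c_k$ if it has become $0$.
\end{itemize}

Start with the empty list at time $0$, and let $\tau(\omega)\le\infty$ be the first time $n\ge1$ at which the list is empty. Put $\tau_t=\tau\circ\sigma^t$. The steps $s$ with $t\le s<t+\tau_t$ form the \emph{block} at $t$. If $\omega_t=0$, then $\tau_t=1$ and the block is called \emph{trivial}. If $\omega_t=1$, then $\tau_t\ge2$ and the block is called an \emph{excursion}.

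An entry is never influenced by the entries that precede it. So, whatever the list is at time $t$, an entry appended at step $t$ is deleted at step $t+\tau_t-1$. Later entries are deleted earlier, and therefore blocks are nested:
\begin{equation}\label{fnest}
t<s<t+\tau_t\quad\Longrightarrow\quad s+\tau_s\le t+\tau_t .
\end{equation}
Since $\tau$ is a stopping time, consecutive blocks starting from time $0$ are independent and identically distributed, as long as they are finite.

If $\omega_0=1$, let $N\le\tau-1$ be the number of steps of the excursion at $0$ in which its first entry is decreased, and put $L=mN$. If $\omega_0=0$, put $L=-1$. A finite block applied to a nonempty list adds $L$ to the last entry of that list.

We also need the \emph{depth} $D$ and the indicator $R$ of the end of an excursion:
$$
D=\sum_{t<0}\one_{\{t+\tau_t>0\}},\qquad R=\sum_{t<0}\one_{\{t+\tau_t=1\}} .
$$
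At most one entry is deleted in each step, so $R\in\{0,1\}$. Note that $R\le D$, that $D$ depends only on $(\omega_t)_{t<0}$, and that
\begin{equation}\label{fcob}
D\circ\sigma=D+\omega_0-R .
\end{equation}
We induce on $Y=\{D=0\}$. By \eqref{fnest}, the first return time to $Y$ is $\tau$.

\begin{Proposition}\label{Pcorr}
With respect to $\PP$, for every $n\ge1$,
$$
|\Cov(\omega_0,R\circ\sigma^n)|\le\PP(\tau>n),\qquad
\sum_{k=n}^\infty\Cov(\omega_0,R\circ\sigma^k)\ge(1-q)\,\PP(\tau>n).
$$
\end{Proposition}

\begin{proof}
We have $R\circ\sigma^n=\sum_{t<n}\one_{\{\tau_t=n+1-t\}}$. The terms with $t\ge1$ are independent of $\omega_0$, and the expectations of the others add up to at most $\PP(\tau>n)$. This gives the first inequality.

By Lemma~\ref{Ltail} below, $\tau$ and $D$ are integrable. Summing \eqref{fcob} and using the independence of the symbols, we get for $n'>n$
$$
\sum_{k=n}^{n'-1}\Cov(\omega_0,R\circ\sigma^k)=\Cov(\omega_0,D\circ\sigma^n)-\Cov(\omega_0,D\circ\sigma^{n'}).
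$$
Discarding again the terms that are independent of $\omega_0$,
\begin{equation}\label{fcovD}
\Cov(\omega_0,D\circ\sigma^n)=\sum_{t\le0}\Cov\bigl(\omega_0,\one_{\{\tau_t>n-t\}}\bigr).
\end{equation}
This is bounded in absolute value by $\sum_{k\ge n}\PP(\tau>k)$, which tends to $0$. Hence the series in the statement equals \eqref{fcovD}.

For any event $A$ we have
$$
\Cov(\omega_0,\one_A)=q(1-q)\bigl(\PP(A\mid\omega_0=1)-\PP(A\mid\omega_0=0)\bigr).
$$
So by Lemma~\ref{Lmono} below, every term in \eqref{fcovD} is nonnegative. Since $\tau>n$ implies $\omega_0=1$, the term $t=0$ equals $(1-q)\PP(\tau>n)$.
\end{proof}

For the two lemmas we give a weight to each list. Let $\gamma_0=0$ and $\gamma_j=1+m\gamma_{j-1}$, so that $\gamma_j\ge m^{j-1}$ for $j\ge1$. The \emph{weight} of $(c_1,\dots,c_k)$ is $\sum_j\gamma_jc_j$. The symbol $1$ raises the weight by $\gamma_{k+1}$. On a nonempty list, the symbol $0$ lowers it by $\gamma_k-m\gamma_{k-1}=1$.

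\begin{Lemma}\label{Ltail}
For all $n\ge1$,
\begin{equation}\label{ftail}
q^2n^{-b}\le\PP(\tau>n)\le2q\,n^{-a}.
\end{equation}
Moreover $\E D\le2q<1$, so that $\PP(Y)>0$, and $L$ is integrable with $\E L<0$.
\end{Lemma}

\begin{proof}
Let $j\ge1$ be the smallest integer with $m^{j-1}\ge n$. If $\omega_0=\dots=\omega_{j-1}=1$, the weight at time $j$ is at least $n$, and so $\tau>n$. Hence $\PP(\tau>n)\ge q^j$. If $j\ge2$, then $q^{j-2}\ge m^{-b(j-2)}\ge n^{-b}$ by \eqref{fparam}. The lower bound follows, the case $j=1$ being clear.

Let $S\le\infty$ be the number of steps needed to empty the list $(1)$. Given $\omega_0=1$, the variable $\tau-1$ has the law of $S$. If the first symbol applied to $(1)$ is $0$, then $S=1$. Otherwise an excursion begins, which lasts $1+S_0$ steps and raises the entry to at most $1+mS_0$, where $S_0$ is a copy of $S$. After that, the times needed to lower the entry by one unit are independent copies of $S$. So, given that the first symbol is $1$, the variable $S$ is stochastically dominated by
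$$
1+S_0+\sum_{i=1}^{1+mS_0}S_i,
$$
where $S_0,S_1,\dots$ are independent copies of $S$. The minimum of this expression and $n+1$ is at most the same expression with every $S_i$ replaced by $\min(S_i,n)$.

Put $e_n=\E\min(S,n)^a\ge1$. Given $\min(S_0,n)=k$, Minkowski's inequality bounds the $L^a$ norm of the truncated expression by
$$
1+k+(1+mk)e_n^{1/a}\le(m+3)\,k\,e_n^{1/a}.
$$
Therefore, by \eqref{fparam},
$$
e_{n+1}\le1+q(m+3)^ae_n^2\le1+e_n^2/4 .
$$
As $e_1=1$, we get $e_n\le2$ for all $n$, and so $\E S\le\E S^a\le2$. It follows that $\PP(\tau>n)=q\,\PP(S\ge n)\le2qn^{-a}$. Finally,
$$
\E D=\sum_{k\ge1}\PP(\tau>k)=q\,\E S\le2q,\qquad \E L\le-(1-q)+2qm<0,
$$
because $q(m+3)\le1/4$.
\end{proof}

\begin{Lemma}\label{Lmono}
For every $n\ge0$, the function $\one_{\{\tau>n\}}$ is nondecreasing in each coordinate of $\omega$.
\end{Lemma}

\begin{proof}
If we start with the empty list at time $0$, its length at time $t$ is
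$$
k_t=\sum_{0\le s<t}\one_{\{\tau_s>t-s\}}.
$$
Put $V_j=\sum_{0\le t<j}\bigl(\omega_t(1+\gamma_{k_t+1})-1\bigr)$. If $\omega_0=1$, then $V_j$ is the weight at time $j$ for all $j\le\tau$. If $\omega_0=0$, then $V_1=-1$. In both cases $\tau>n$ if and only if $V_j>0$ for $1\le j\le n$.

We argue by induction, the case $n=0$ being trivial. If the lemma holds up to $n-1$, then $k_0,\dots,k_{n-1}$ are nondecreasing functions of $\omega$. Since $\gamma_j$ increases with $j$, so are $V_1,\dots,V_n$, and the lemma holds for $n$.
\end{proof}

\section{Dynamics in the fibre}\label{Sfib}

Let $\lambda=20$ and
$$
K_0=[-\tfrac1{10},\tfrac1{10}],\quad K_1=[\tfrac9{10},\tfrac{11}{10}],\quad
J_0=(-\tfrac13,\tfrac13),\quad J_1=(\tfrac23,\tfrac43).
$$
Put $K=K_0\cup K_1$ and $J=J_0\cup J_1$, and note that $\lambda^{-j}K\subset K_0$ for $j\ge1$. Fix an odd $C^\infty$ function $\eta:\R\to(-2,2)$ such that $\eta'>0$ and $|\eta(u)|\le|u|$, with equality exactly when $|u|\in K$. We define three maps of the plane:
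\begin{equation}\label{fmaps}
\begin{split}
g_0(u,v)&=\bigl(\lambda\eta(u),\ \lambda^{-m}\eta(v)\bigr),\\
g_1(u,v)&=\bigl(\lambda^{-m}\eta(v),\ \lambda(1-\eta(u))\bigr),\\
g_*(u,v)&=\bigl(1-\lambda^{-1}\eta(v),\ \eta(u)\bigr).
\end{split}
\end{equation}
Ignoring $\eta$, one may think of $u$ and $v$ as stacks of digits in base $\lambda$. Then $g_0$ removes a zero from the first stack and puts $m$ zeros on the second. The map $g_*$ exchanges the stacks and leaves a marker, and $g_1$ erases a marker and exchanges them back. The function $\eta$ will keep stationary processes away from the ends of $J$.

A \emph{trajectory over} $\omega$ is a sequence $z_t=(u_t,v_t)$ with $u_t\in J$ and
\begin{equation}\label{ftraj}
z_{t+1}=\begin{cases}
g_*(z_t)&\text{if }\omega_t=1,\\
g_i(z_t)&\text{if }\omega_t=0\text{ and }u_t\in J_i,\quad i=0,1.
\end{cases}
\end{equation}
A step in which $g_1$ is applied is called an \emph{exit}.

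\begin{Proposition}\label{Prigid}
Let $(\omega_t,z_t)_{t\in\Z}$ be a stationary process such that $(z_t)$ is almost surely a trajectory over $\omega$. Then almost surely:
\begin{enumerate}
\item[{\rm (i)}] step $t$ is an exit if and only if $R(\sigma^t\omega)=1$;
\item[{\rm (ii)}] $u_t\in K$ for all $t$;
\item[{\rm (iii)}] if $\omega$ has law $\PP$, then $z_t=(0,0)$ whenever $\sigma^t\omega\in Y$.
\end{enumerate}
Conversely, there is a measurable function $\zeta$ such that for $\PP$-almost every $\omega$ the sequence $\zeta(\sigma^t\omega)$ is a trajectory over $\omega$. In case {\rm (iii)}, $z_t=\zeta(\sigma^t\omega)$ almost surely.
\end{Proposition}

Nothing is assumed about the law of $\omega$ in (i) and (ii). In particular $\tau$ and $D$ may be infinite there.

\begin{proof}
Part (i) follows from Lemma~\ref{Lexit} below and Birkhoff's theorem.

(ii) If $D>0$, then time $0$ lies strictly inside an excursion, and $u_0\in K$ by Lemma~\ref{Lblock} below. It remains to consider the event $\{\omega\in Y\}$, which we may assume to have positive probability. Almost surely on this event $\tau$ is finite, and the shift by $\tau$ preserves the conditional law of the process. By (i), step $0$ is not an exit. So Lemma~\ref{Lblock} gives
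\begin{equation}\label{freturn}
z_\tau=\begin{cases}
\bigl(\lambda\eta(u_0),\ \lambda^{-m}\eta(v_0)\bigr)&\text{if }\omega_0=0,\\
\bigl(\Psi(u_0),\ \eta(v_0)\bigr)&\text{if }\omega_0=1,
\end{cases}
\end{equation}
where $\Psi$ is a composition, beginning with $\eta$, of copies of $\eta$ and of multiplications by $\lambda^{-m}$.

For $u\ne0$ let $\vartheta(u)$ be the number of the form $\lambda^j|u|$, $j\in\Z$, that lies in $[1,\lambda)$, and let $\vartheta(0)=0$. The increasing map $\eta$ fixes $\lambda^{-j}$ for all $j\ge0$, so it sends each interval $[\lambda^{-j},\lambda^{1-j})$, $j\ge0$, into itself. Hence $\vartheta(\eta(u))\le\vartheta(u)$ for $|u|<\lambda$, with equality only if $\eta(u)=u$. By \eqref{freturn},
$$
\vartheta(u_\tau)\le\vartheta(\eta(u_0))\le\vartheta(u_0).
$$
The two ends have the same conditional law, so they are almost surely equal. Thus $\eta(u_0)=u_0$, and together with $u_0\in J$ this gives $u_0\in K$.

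(iii) Condition again on $\{\omega\in Y\}$, an event that depends only on the past. The blocks after time $0$ are then independent copies of the block at $0$ under $\PP$. Let $L_1,L_2,\dots$ be their values of $L$. By (ii), \eqref{freturn} and Lemma~\ref{Lblock}, the first coordinate at the $j$-th return to $Y$ is $\lambda^{-(L_1+\dots+L_j)}u_0$. It stays bounded, while $L_1+\dots+L_j\to-\infty$ by Lemma~\ref{Ltail}. So $u_0=0$.

Next, $|v_\tau|\le|v_0|$ by \eqref{freturn}, and both sides have the same conditional law. So $|v|$ is almost surely constant along the returns. But a trivial block eventually occurs, and it multiplies $|v|$ by at most $\lambda^{-m}$. So $v_0=0$.

Finally, since $\PP(Y)>0$, the orbit of $\PP$-almost every $\omega$ visits $Y$ infinitely often in both time directions. Consecutive visits are separated by one block, and by Lemma~\ref{Lblock} and \eqref{fmaps} every finite block carries $(0,0)$ to $(0,0)$. So there is exactly one trajectory that vanishes at all these visits. We let $\zeta(\omega)$ be its value at time $0$.
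\end{proof}

\begin{Lemma}\label{Lblock}
Let $\omega_0=1$ and $z_0=(u,v)$ with $u\in J$. Then \eqref{ftraj} can be iterated throughout the excursion at $0$, and $u_t\in K$ for $0<t<\tau$. A step of the excursion is an exit if and only if an entry is deleted in it. If $\tau<\infty$, then
$$
z_\tau=\bigl(\Psi(u),\eta(v)\bigr),
$$
where $\Psi$ depends only on $\omega$ and is a composition, beginning with $\eta$, of copies of $\eta$ and of $N$ multiplications by $\lambda^{-m}$. In particular $|\Psi(u)|\le|u|$, and $\Psi(u)=\lambda^{-L}u$ for $u\in K$.
\end{Lemma}

\begin{proof}
We show by induction on $n$ that the statement holds for all excursions as far as it concerns their first $n$ steps.

After step $0$ the list is $(1)$ and the point is $(\theta,\eta(u))$, where $\theta=1-\lambda^{-1}\eta(v)$. Since $|\eta|<2$, we have $\theta\in K_1$. The rest of the excursion is a succession of blocks, to which the induction hypothesis applies. We claim that if the list is $(c)$ at the beginning of one of them, then the point has the form $(\lambda^{1-c}\theta,v')$. This holds for the first of these blocks. Note that $\lambda^{1-c}\theta$ lies in $K_1$ if $c=1$ and in $K_0$ if $c\ge2$. There are three cases.

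If the block is an excursion, the assertions about its steps hold by induction. If it ends, with value $L'$, the list becomes $(c+L')$ and the point becomes $(\lambda^{1-c-L'}\theta,\eta(v'))$.

If the block is trivial and $c\ge2$, then $g_0$ is applied and nothing is deleted. The list becomes $(c-1)$ and the point becomes $(\lambda^{2-c}\theta,\lambda^{-m}\eta(v'))$.

If the block is trivial and $c=1$, then $g_1$ is applied and the entry is deleted. The excursion ends at the point
$$
\bigl(\lambda^{-m}\eta(v'),\lambda(1-\theta)\bigr)=\bigl(\lambda^{-m}\eta(v'),\eta(v)\bigr).
$$

This proves the claim. The quantity $v'$ starts as $\eta(u)$. Each block applies $\eta$ to it, and each of the $N$ trivial blocks also multiplies it by $\lambda^{-m}$. This gives the form of $\Psi$.
\end{proof}

\begin{Lemma}\label{Lexit}
Let $(z_t)_{t\in\Z}$ be a trajectory over an arbitrary $\omega$. Every step $t$ with $R(\sigma^t\omega)=1$ is an exit. The exits $t\ge0$ with $R(\sigma^t\omega)=0$ form a set of density zero.
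\end{Lemma}

\begin{proof}
The first assertion follows from Lemma~\ref{Lblock}. The same lemma shows that an exit with $R(\sigma^t\omega)=0$ belongs to no excursion. Cut $[0,\infty)$ into consecutive blocks, and let $t_1<t_2<\cdots$ be the exits that occur among the trivial blocks of this decomposition. It suffices to show that they have density zero, and we may assume that there are infinitely many.

Let $k_j$ be the number of trivial blocks of the decomposition strictly between $t_j$ and $t_{j+1}$. Each of them multiplies $|u|$ by at most $\lambda$ and $|\eta(v)|$ by at most $\lambda^{-m}$. An excursion increases neither $|u|$ nor $|\eta(v)|$. Hence $|\eta(v_{t_{j+1}})|\le2\lambda^{-mk_j}$, and just after the exit $t_{j+1}$ we have $|u|\le2\lambda^{-m(k_j+1)}$. At the next exit,
$$
\tfrac23<|u_{t_{j+2}}|\le2\lambda^{k_{j+1}-m(k_j+1)} .
$$
As $\lambda>3$, this forces $k_{j+1}\ge m(k_j+1)$. So $t_{j+1}-t_j\to\infty$.
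\end{proof}

\section{The diffeomorphism}\label{Sdiff}

\subsection{Construction}

Take disjoint closed intervals $I_1<\dots<I_{2Q}$ in $(0,1)$, all of the same length $1/\Delta$. Let $X_1$ be the convex hull of $I_1\cup I_2$, and let $X_0$ be that of $I_3\cup\dots\cup I_{2Q}$. Put $W=[-2,10]\times[-2,2]$. In the base we use a horseshoe map with the following properties.

\begin{AssumptionH}
$H=(H_1,H_2):W\to(-1,4)\times(-\frac14,\frac14)$ is an orientation preserving $C^\infty$ embedding, and:
\begin{enumerate}
\item[{\rm (a)}] {\rm (Affine branches)} For $x\in I_i$ we have $H(x,y)=(p_i(x),r_i(y))$, where $p_i$ is an affine map of $I_i$ onto $[0,1]$ and $r_i$ is affine with slope $\pm\varepsilon$, $0<\varepsilon<1$.
\item[{\rm (b)}] {\rm (Escape)} $H_1(x,y)\notin[0,1]$ if $x\notin\bigcup_iI_i$, and $H_1(x,y)>1$ if $x\notin X_0\cup X_1$.
\item[{\rm (c)}] {\rm (Sink)} On $[1,10]\times[-2,2]$ the map $H$ is an affine contraction.
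\end{enumerate}
\end{AssumptionH}

Such a map exists. Each of $X_0,X_1$ contains an even number of the $I_i$. So there is a smooth $p:[-2,10]\to[-\frac12,3]$ with $p^{-1}[0,1]=\bigcup_iI_i$ and $p>1$ outside $X_0\cup X_1$, which is affine with slope $\pm\Delta$ near each $I_i$ and equals $2+x/10$ near $[1,10]$. Take disjoint closed intervals on which $p$ is affine and which are neighborhoods in $[-2,10]$ of the $I_i$ and of $[1,10]$. Let $r:[-2,10]\to[-\frac18,\frac18]$ be smooth, constant on each of these intervals, with $r'>0$ elsewhere. Then $\Gamma=(p,r)$ is an embedded curve. If $\mathbf n$ is its positive unit normal and $\varepsilon$ is small, $H(x,y)=\Gamma(x)+\varepsilon y\,\mathbf n(x)$ satisfies Assumption H.

Put $\bar\eta(u,v)=(\eta(u),\eta(v))$. Each map in \eqref{fmaps} is $\bar\eta$ followed by an affine map with positive determinant. The group of such affine maps is connected, so it contains a smooth family $(G_w)_{w\in W}$ with
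$$
G_w\circ\bar\eta=\begin{cases}
g_i&\text{for }w\in X_0\times[i-\frac14,i+\frac14],\quad i=0,1,\\
g_*&\text{for }w\in X_1\times[-2,2],\\
\frac12\bar\eta&\text{for }w\in[1,10]\times[-2,2].
\end{cases}
$$
Choose $A_0$ with $G_w([-2,2]^2)\subset(-A_0,A_0)^2$ for all $w$, and let
$$
\cC=[-2,10]\times[-1,1]\times[-A_0,A_0]^2\times[-1,1]^{d-4}.
$$
We write the points of $\cC$ as $(x,y,z,\xi)$ with $z=(u,v)$. Take smooth functions $\rho:\R\to[0,1]$ and $\chi:\R\to[0,3]$ such that $\rho=i$ on $J_i$, $\chi=0$ on $K$, and $\chi=3$ outside $J$. Define
\begin{equation}\label{fF}
\begin{split}
&F(x,y,z,\xi)=\bigl(H_1(w)+\chi(u'),\ H_2(w),\ z',\ \xi/2\bigr),\\
&\text{where } w=(x,\,y+\rho(u))\ \text{ and }\ z'=(u',v')=G_w(\bar\eta(z)).
\end{split}
\end{equation}
Thus $y$ records which branch is used in the fibre, and $\chi$ throws an orbit off the horseshoe when $u$ leaves $J$. Apart from $\xi\mapsto\xi/2$, the map $F$ is the composition of a shear, a fibred embedding, the map $H\times\mathrm{id}$, and another shear. So $F$ is an orientation preserving $C^\infty$ embedding of $\cC$ into $\intr\cC$.

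We identify $\intr\cC$ with an open ball in $M$, and also, by a diffeomorphism, with $\R^d$. Let $B$ be a closed round ball of $\R^d$ whose interior contains $F(\cC)$. Let $f_0$ be the time-one map of a compactly supported radial vector field that points towards the center of $B$ and does not vanish on $\partial B$. We extend $f_0$ to $M$ by the identity. Its ergodic measures are point masses.

By the disc theorem \cite{Pa}, any two equally oriented embeddings of a closed $d$-ball in a connected $d$-manifold without boundary differ by a compactly supported diffeomorphism. So there is a diffeomorphism $\Theta$ of $M$, supported in $\intr B$, with $\Theta\circ f_0=F$ on $B$. We put
$$
f=\Theta\circ f_0 .
$$
Then $f=F$ on $B$, $f(B)\subset B$, and $f=f_0$ outside $f^{-1}B$.

We now define the measure. Let $\Sigma=\{1,\dots,2Q\}^\Z$, with the shift $\sigma$ and the uniform Bernoulli measure. To $s\in\Sigma$ we associate the sequence $\omega_t=\one_{\{s_t\le2\}}$, which has law $\PP$. Let $z_t=\zeta(\sigma^t\omega)$, and let $x_t\in I_{s_t}$ and $y_t\in(-\frac14,\frac14)$ be the unique solutions, for $t\in\Z$, of
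\begin{equation}\label{fbase}
x_{t+1}=p_{s_t}(x_t),\qquad y_{t+1}=r_{s_t}\bigl(y_t+\rho(u_t)\bigr).
\end{equation}
They exist and are unique because the $p_i$ expand and the $r_i$ contract. Put $\pi(s)=(x_0,y_0,z_0,0)$. By Proposition~\ref{Prigid}(ii) we have $\chi(u_t)=0$, so $\pi\circ\sigma=F\circ\pi=f\circ\pi$ almost everywhere. The orbit of $\pi(s)$ determines $s$. Therefore the image $\mu$ of the uniform measure under $\pi$ is invariant and Bernoulli, with entropy $\log2Q$. We also write $Y$ for the set $\pi\{\omega\in Y\}$, which lies in $\{z=0\}$, and $\mu_Y$ for $\mu$ conditioned on it.

\subsection{Proof of Theorem A}

\begin{proof}[Proof of Theorem A]
(a) By Lemma~\ref{Lunique} below, $\htop(f)=\log2Q$ and $\mu$ is the only MME. We compute its exponents on $Y$. By Lemma~\ref{Lblock}, for all $z_0$ close to $(0,0)$ the numbers $u_0,\dots,u_\tau$ stay in $K$, where $\chi$ vanishes and $\rho$ is locally constant. So near almost every point of $Y$ the map $f^\tau$ is affine, with diagonal derivative
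\begin{equation}\label{fderiv}
Df^\tau=\operatorname{diag}\bigl(\pm\Delta^\tau,\ \pm\varepsilon^\tau,\ \lambda^{-L},\ \lambda^{-m(1-\omega_0)},\ 2^{-\tau},\dots,2^{-\tau}\bigr).
\end{equation}
Put $\kappa=-\E L/\E\tau$, which is positive by Lemma~\ref{Ltail}. By the law of large numbers the exponents of $\mu$ are
$$
\log\Delta>0,\qquad\kappa\log\lambda>0,\qquad\log\varepsilon<0,\qquad-\frac{m(1-q)\log\lambda}{\E\tau}<0,
$$
and $-\log2$ with multiplicity $d-4$.

(b) For $\ell\ge1$ we define an approximation $\pi_\ell(s)$ of $\pi(s)$ that depends only on $s_{-2\ell},\dots,s_{2\ell}$. Its $x$-coordinate is the smallest point with itinerary $s_0,\dots,s_{2\ell}$. Its $z$-coordinate is obtained from \eqref{ftraj}, starting from $(0,0)$ at time $-2\ell$. Its $y$-coordinate is obtained from \eqref{fbase} along this trajectory, starting from $y=0$ at time $-\ell$. Finally $\xi=0$.

Let $t_0=\sup_{t<-2\ell}(t+\tau_t)\ge-2\ell$. By \eqref{ftail},
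$$
\PP(t_0>-\ell)\le\sum_{k>\ell}\PP(\tau>k)\le C\ell^{1-a}.
$$
Suppose that $t_0\le-\ell$. By \eqref{fnest}, no block that starts before $t_0$ goes beyond time $t_0$. So both the true and the approximate trajectory vanish at time $t_0$, and they agree from then on. In this case the Euclidean distance between $\pi(s)$ and $\pi_\ell(s)$ is at most $\Delta^{-2\ell}+\varepsilon^\ell$. All these points lie in a compact subset of $\intr\cC$, on which the Euclidean and the Riemannian distance are comparable. Hence
$$
\|\varphi\circ\pi-\varphi\circ\pi_\ell\|_{L^1}\le C\|\varphi\|_\alpha\,\ell^{1-a},
$$
and the same holds for $\psi$. For $n\ge5$ take $\ell=\lfloor(n-1)/4\rfloor$. Then $\varphi\circ\pi_\ell$ and $\psi\circ\pi_\ell\circ\sigma^n$ are independent, and (b) follows.

(c) On $\supp\mu$ we have $x\in X_0\cup X_1$ and $u\in K_0\cup K_1$. So there are $\varphi_*,\psi_*\in C^\infty(M)$ that agree on $\supp\mu$ with the indicators of $\{x\in X_1\}$ and of $\{x\in X_0,\ u\in K_1\}$ respectively. Then $\varphi_*\circ\pi=\omega_0$, and $\psi_*\circ\pi=R(\omega)$ by Proposition~\ref{Prigid}(i). Proposition~\ref{Pcorr} and \eqref{ftail} now give both inequalities, with $c=(1-q)q^2$.
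\end{proof}

\begin{Lemma}\label{Lorbit}
Let $\nu$ be an ergodic measure of $f$ that is not a point mass. Then $\nu$-almost every orbit $(x_t,y_t,z_t,\xi_t)$ lies in $B$, has $\xi_t=0$, and has an itinerary $s\in\Sigma$ with $x_t\in I_{s_t}$. Moreover $(z_t)$ is a trajectory over the sequence $\omega$ associated to $s$, and \eqref{fbase} holds.
\end{Lemma}

\begin{proof}
Since $f(B)\subset B$, the measure of $B$ is $0$ or $1$. In the first case $\nu$ would be an ergodic measure of $f_0$, hence a point mass. So $\nu(B)=1$, and then $\xi=0$ almost everywhere.

By Assumption H(b), the set $B\cap\{x\ge1\}$ is forward invariant. In it $|z|$ is at least halved at each step. Once $u$ stays in $K_0$, the pair $(x,y)$ is moved by the contraction of Assumption H(c). So all orbits in this set converge to a fixed point, and the set has measure zero.

Almost every orbit therefore lies in $F(B)$ and has $x_t<1$ for all $t$. By \eqref{fF} this gives $|y_t|<\frac14$. It also gives $u_t\in J$, since otherwise $x_t>-1+3$, and $x_t\in X_0\cup X_1$, since otherwise $x_{t+1}>1$. Define $\omega_t$ by $x_t\in X_{\omega_t}$. If $u_t\in J_i$, then $y_t+\rho(u_t)\in[i-\frac14,i+\frac14]$. By the choice of $G_w$, the sequence $(z_t)$ is a trajectory over $\omega$.

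The process $(\omega_t,z_t)$ is stationary under $\nu$. So Proposition~\ref{Prigid}(ii) gives $u_t\in K$, and $\chi(u_t)=0$. Since $x_{t+1}\in[0,1]$, Assumption H(b) now forces $x_t\in\bigcup_iI_i$, and Assumption H(a) gives \eqref{fbase}.
\end{proof}

\begin{Lemma}\label{Lunique}
Every invariant probability measure $\nu$ satisfies $h(f,\nu)\le\log2Q$, with equality only if $\nu=\mu$.
\end{Lemma}

\begin{proof}
By the ergodic decomposition we may assume that $\nu$ is as in Lemma~\ref{Lorbit}. Let $\bar\nu$ be the law of the itinerary $s$. By Proposition~\ref{Prigid}(i) we have $z_{t+1}=\Phi_{\sigma^ts}(z_t)$, where $\Phi_s=g_*$ if $\omega_0=1$ and $\Phi_s=g_{R(\omega)}$ if $\omega_0=0$. The map $\Phi_s$ is injective and depends only on $s$. So $(s,z_0)$ determines all the $z_t$, and by \eqref{fbase} it determines the whole orbit. Thus $(f,\nu)$ is isomorphic to the skew product $(s,z)\mapsto(\sigma s,\Phi_s(z))$, with an invariant measure that projects to $\bar\nu$.

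By the Abramov--Rokhlin formula \cite{AR}, $h(f,\nu)$ is the sum of $h(\sigma,\bar\nu)$ and the fibre entropy. Let $\mathcal P$ be a partition of $\R^2$ that is the product of two partitions of $\R$ into $k+1$ intervals. Each map in \eqref{fmaps} acts by a monotone function on each coordinate, and possibly exchanges the coordinates. So along any $s$, the join of the first $n$ preimages of $\mathcal P$ has at most $(nk+1)^2$ elements, and $\mathcal P$ has zero fibre entropy. An increasing sequence of such partitions generates the Borel sets of $\R^2$. Hence
$$
h(f,\nu)=h(\sigma,\bar\nu)\le\log2Q .
$$
If equality holds, then $\bar\nu$ is the uniform Bernoulli measure and $\omega$ has law $\PP$. Proposition~\ref{Prigid} then gives $z_t=\zeta(\sigma^t\omega)$. By \eqref{fbase}, almost every point is the image under $\pi$ of its itinerary, and so $\nu=\mu$.
\end{proof}

\section{Large deviations and the unstable Jacobian}

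\begin{proof}[Proof of Theorem B]
(a) Replacing $\varphi$ by $-\varphi$ if necessary, it suffices to bound the measure of
$$
A_n=\Bigl\{P\in\supp\mu:\ \frac1n\sum_{k=0}^{n-1}\varphi(f^kP)\ge\int\varphi\,d\mu+\delta\Bigr\}.
$$
For each word of length $n$ that is the itinerary of a point of $A_n$, choose one such point. The resulting set $Z_n$ is $(n,\varepsilon_0)$-separated for some $\varepsilon_0>0$ independent of $n$, and $\mu(A_n)\le(2Q)^{-n}\#Z_n$.

If $\mu(A_n)$ does not decay exponentially, then $\frac1n\log\#Z_n\to\log2Q$ along a subsequence. Let $\nu$ be a weak limit point, along this subsequence, of the measures
$$
\frac1{n\,\#Z_n}\sum_{P\in Z_n}\sum_{k=0}^{n-1}\delta_{f^kP}.
$$
By Misiurewicz's proof of the variational principle \cite[Theorem 8.6]{Wa}, $\nu$ is invariant and $h(f,\nu)\ge\log2Q$. But $\int\varphi\,d\nu\ge\int\varphi\,d\mu+\delta$, which contradicts Lemma~\ref{Lunique}.

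(b) Put $U_n=\log|\det Df^n|_{E^u}|-n\Lambda^+$. We may compute it in the Euclidean metric of $\cC$, since this changes $U_n$ by a bounded amount. On $Y$ the space $E^u$ is spanned by the $x$- and $u$-axes, and $U_n$ is a function of $\omega_0,\dots,\omega_{n-1}$. Since $\Lambda^+=\log\Delta+\kappa\log\lambda$, formula \eqref{fderiv} gives $U_\tau=-(L+\kappa\tau)\log\lambda$ on $Y$. For an excursion $L$ is positive, so
\begin{equation}\label{fjump}
|U_\tau|\ge\kappa\tau\qquad\text{on }Y\cap\{\tau>1\}.
\end{equation}

Suppose that $U_n/\sqrt n$ is tight under $\mu$, hence under $\mu_Y$. Choose $A>0$ such that $\mu_Y(|U_k|>A\sqrt n)\le\frac14$ whenever $k\le n$. Let $0=t_0<t_1<\cdots$ be the return times to $Y$, and let $\mathcal E_n$ be the event that $|U_{t_j}|>2A\sqrt n$ for some $t_j\le n$. At the first such $t_j$ the process starts afresh, and so $|U_n-U_{t_j}|\le A\sqrt n$ with conditional probability at least $\frac34$. Hence
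$$
\tfrac34\,\mu_Y(\mathcal E_n)\le\mu_Y(|U_n|>A\sqrt n)\le\tfrac14,
$$
that is, $\mu_Y(\mathcal E_n)\le\frac13$.

On the other hand, let $j_n=\lfloor n/(2\E\tau)\rfloor$. By the law of large numbers, $t_{j_n}\le n$ with probability tending to $1$. Since $b<2$, the lower bound in \eqref{ftail} gives
$$
j_n\,\PP\bigl(\tau>4A\sqrt n/\kappa\bigr)\to\infty .
$$
So, with probability tending to $1$, one of the first $j_n$ blocks is longer than $4A\sqrt n/\kappa$. By \eqref{fjump}, $|U|$ exceeds $2A\sqrt n$ at one of its two ends. Thus $\mu_Y(\mathcal E_n)\to1$, which is a contradiction.
\end{proof}

\end{document}
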